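\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand{\drow}[1]{d^{(r)}_{#1}}
\newcommand{\dcol}[1]{d^{(c)}_{#1}}
\newcommand{\drev}[1]{d^{(rc)}_{#1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title{Rank-Metric Convolutional Codes with Nearly Optimal Slope and Polynomial-Time Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Convolutional codes in the sum rank metric protect several consecutive uses of a random linear network. Their error-correcting capability is governed by the active row rank distances and by the slope of these distances, which is at most $n-k$ at rate $k/n$. The (partial) unit memory codes of Wachter-Zeh, Stinner and Sidorenko with overall constraint length $\nu$ have designed slope $n-k-(\nu-1)$ when $k+\nu\le n$. First, explicit codes are given for every base field, rate and overall constraint length. For any sufficiently large $L$, they have optimal free rank distance, optimal active row rank distances up to order $L$, and slope at least $n-k-(\nu-1)/L$. The extension degree is linear in $L$. Second, it is shown that for $\nu\ge2$ no code over a finite field has slope $n-k$. Third, for an extension degree quadratic in $L$, errors and erasures are corrected up to the full designed active row rank distance, in time polynomial in all parameters and linear in the number of blocks.
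\end{abstract}

\begin{IEEEkeywords}
active distances, convolutional codes, error-erasure decoding, network coding, sum rank metric
\end{IEEEkeywords}

\section{Introduction}

Error control for one use of a random linear network can be achieved by lifting a Gabidulin code \cite{KK,SKK}. If the network is used repeatedly, the appropriate metric is the sum rank metric \cite{NU}, and a convolutional code lets lightly corrupted shots help in decoding heavily corrupted ones. The number of errors that can be tolerated in $j$ consecutive shots is measured by the active row rank distance $\drow{j}$. Its growth rate, the slope $\sigma$, measures the error rate that can be sustained.

Wachter-Zeh, Stinner and Sidorenko \cite{WSS} constructed (partial) unit memory ((P)UM) codes of rate $k/n$ and overall constraint length $\nu\le k$ over $\F_{q^m}$. For $k+\nu\le n$ they proved $\sigma\ge n-k-\nu+1$, and they generalized the Dettmar--Sorger algorithm \cite{DS} to decode up to the designed active distances. A variant with a weaker slope bound covers higher rates. Their codes are shown to meet the upper bound on the free distance when $\nu<k$ or $k=1$, and the upper bound $n-k$ on the slope only when $\nu=1$. The parity-check construction in \cite{WSBZ} achieves half of the latter bound for dual memory one.

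Later work in rank metric has concentrated on other distance measures. Codes over $\Fq$ with maximum free distance were constructed in \cite{NPRV} under restrictions on the parameters. Mahmood, Badr and Khisti \cite{MBK} obtained optimal column sum rank distances up to the memory, with an extension degree that is exponential in $n$ and in the memory. Smaller fields were found for particular parameters in \cite{AMN}. In Hamming metric, maximum distance profile (MDP) codes \cite{GRS} have efficient erasure decoders \cite{TRS}. Recent work on efficient error decoding concerns low rates \cite{LS} or tree codes far from the Singleton bound \cite{Wang}. We are not aware of a polynomial-time error decoder for MDP codes with general parameters in either metric.

In this paper, $q$, $k<n$ and $\nu\ge1$ are arbitrary. For an integer $L\ge\lfloor\nu/k\rfloor+\nu/(n-k)$, we construct codes with
\begin{equation}\label{eq:intro}
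\drow{j}\ge(n-k)j+\nu+1-(\nu-1)\big(\lceil j/L\rceil-1\big),\qquad\forall j\ge1,
\end{equation}
whenever $n\mid m$ and $m>n(L-1)\binom{\nu}{2}$. For $L=1$, the right-hand side is the designed distance of \cite{WSS}. The bound is optimal for $j\le L$, and it gives the optimal free distance and $\sigma\ge n-k-(\nu-1)/L$. A suitable $L$ also gives optimal column sum rank distances with polynomial extension degree. We prove that the remaining loss in slope cannot be removed: $\sigma<n-k$ for every code with $\nu\ge2$ over a finite field. Finally, for $m\ge26n^2\nu^2L^2$, we decode errors and erasures up to \eqref{eq:intro} in polynomial time. The price of these gains is a larger packet length $m$ than in \cite{WSS}, where $m\ge n$ suffices.

Our generator matrix is that of \cite{WSS}, continued to arbitrary memory, with its rows weighted by powers of one field element. The weights are those of the weighted Reed--Solomon convolutional codes of Alfarano, Napp, Neri and Requena \cite{ANNR}, who proved the MDP property in Hamming metric. The idea of treating the weight as an indeterminate and looking at terms of lowest degree is also taken from \cite{ANNR}. What we add is the analysis of all active distances in rank metric, the converse for the slope, and the decoder. The outer part of the decoder follows the reduced-trellis strategy of \cite{DS,WSS}. Its inner part is a new iteration on power series, which uses reliabilities in the spirit of generalized minimum distance decoding \cite{Forney}.

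Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:dist} contains the distance measures and upper bounds. The codes are constructed in Section~\ref{sec:constr} and decoded in Section~\ref{sec:dec}. Section~\ref{sec:net} applies them to network coding, and Section~\ref{sec:concl} states what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Let $q$ be a prime power, $1\le k<n$, $\nu\ge1$, and $j_0=\lfloor\nu/k\rfloor$. We write $\F=\F_{q^m}$ and $x^{[i]}=x^{q^i}$. Coordinates are indexed from zero. From Section~\ref{sec:constr} on, $m=nh$, $\K=\F_{q^n}$, and $\alpha\in\F\setminus\{0\}$ satisfies $\F=\K(\alpha)$. Each element of $\F$ is then a unique polynomial in $\alpha$ over $\K$ of degree less than $h$.

The letter $z$ denotes an indeterminate. For $f\in\K(z)$ or $f\in\K[[z]]$, let $f[\tau]$ be the coefficient of $z^\tau$ in its Laurent expansion, and let $v(f)$ be the least $\tau$ with $f[\tau]\ne0$, where $v(0)=\infty$. For vectors, $\ve f[\tau]$ and $v(\ve f)$ are defined in the same way.

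\subsection{Rank Metric and Gabidulin Codes}
The rank $\rk(\ve c)$ of a vector of length $n$ is the dimension of the $\Fq$-span of its entries. Thus $\rk(\ve c)\le n-d$ if and only if $\ve c\ve V=\ve0$ for some $\ve V\in\Fq^{n\times d}$ of rank $d$.

Fix a basis $\ve g=(g_0\ \dots\ g_{n-1})$ of $\F_{q^n}$ over $\Fq$. Let $\ve M$ be the $(k+\nu)\times n$ matrix with rows $\ve g^{[0]},\dots,\ve g^{[k+\nu-1]}$. Any $d\le n$ consecutive rows generate a Gabidulin code of minimum rank distance $n-d+1$ \cite{Gab}. Hence, for nonzero $\ve x\in\F_{q^n}^{k+\nu}$,
\begin{equation}\label{eq:mrd}
\ve x\text{ is supported on $d$ consecutive positions}\ \Longrightarrow\ \rk(\ve x\ve M)\ge n-d+1,
\end{equation}
which is trivially true for $d>n$ as well.

A received block may come with $\varrho$ row erasures, given by a vector $\ve a$ of length $\varrho$ over the extension field, and $\gamma$ column erasures, given by $\ve B\in\Fq^{\gamma\times n}$. The \emph{cost} of an error vector $\ve e$ is
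\begin{equation}\label{eq:cost}
\cost(\ve e)=\varrho+\gamma+2\min_{\ve B',\ve a'}\rk(\ve e-\ve a\ve B'-\ve a'\ve B),
\end{equation}
where $\ve B'\in\Fq^{\varrho\times n}$ and $\ve a'$ has length $\gamma$ over the extension field. So errors count twice and erasures once, as in \cite{WSS}. The cost can be computed by linear algebra. For the same side information, subadditivity of the rank gives
\begin{equation}\label{eq:triangle}
2\rk(\ve e-\ve e')\le\cost(\ve e)+\cost(\ve e').
\end{equation}
For a Gabidulin code of minimum rank distance $d$, the bounded minimum distance (BMD) decoders of \cite{GP,SKK} find in polynomial time the unique codeword $\ve c$ with $\cost(\ve r-\ve c)<d$, if there is one.

\subsection{Convolutional Codes}
An $(n,k,\nu)$ code over $\F$ is given by a minimal basic generator matrix $\ve G(D)=\sum_l\ve G^{(l)}D^l$ of size $k\times n$, whose row degrees $\nu_i$ sum to $\nu$. Both $\ve G^{(0)}$ and the matrix $\ve G_{\rm top}$ of leading row coefficients have rank $k$ \cite{JZ}. The (P)UM codes are those with all $\nu_i\le1$.

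The state $\ve s^{(t)}\in\F^\nu$ at depth $t$ of the trellis stores the previous $\nu_i$ inputs of row $i$, for all $i$. A state and an input $\ve u^{(t)}\in\F^k$ determine an edge, which carries the code block $\ve c^{(t)}\in\F^n$. The edge is \emph{trivial} if the state and the input are both zero. A path is \emph{terminated} if it starts and ends in the zero state.

\section{Distance Measures and Upper Bounds}\label{sec:dist}

\subsection{Distance Parameters}
The weight of a path is $\sum_t\rk(\ve c^{(t)})$. The \emph{free rank distance} $d_f$ is the least weight of a nonzero terminated path.

\begin{definition}[Active Distances and Slope]
Consider the paths of $j$ nontrivial edges whose states at depths $1,\dots,j-1$ are nonzero. The active row, column and reverse column rank distances $\drow{j}$, $\dcol{j}$, $\drev{j}$ are the least weights of such paths that are terminated, that start in the zero state, and that end in the zero state, respectively. An empty minimum is $\infty$. The slope is $\sigma=\liminf_{j\to\infty}\drow{j}/j$.
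\end{definition}

We have $d_f=\min_j\drow{j}$. The \emph{column sum rank distance} over $j$ blocks \cite{MBK} is the least weight of any path of $j$ edges that starts in the zero state with a nontrivial edge.

\subsection{Upper Bounds}
Rank is at most Hamming weight. Therefore the generalized Singleton bound \cite{RS} gives
\begin{equation}\label{eq:singleton}
d_f\le(n-k)(j_0+1)+\nu+1,
\end{equation}
and the column sum rank distance over $j$ blocks is at most $(n-k)j+1$ \cite{GRS,MBK}. By \eqref{eq:singleton}, equality in the latter bound requires $j\le j_0+\nu/(n-k)+1$.

The next lemma shows that no code improves on the values $(n-k)j+\nu+1$ at one order without falling below them at a smaller order.

\begin{lemma}[Bound on the Active Row Distances]\label{lem:upper}
Let $j>j_0$. If an $(n,k,\nu)$ code satisfies $\drow{i}\ge(n-k)i+\nu+1$ for all $i<j$, then $\drow{j}\le(n-k)j+\nu+1$.
\end{lemma}
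\begin{IEEEproof}
Since $kj\ge\nu+1$, there are integers $0\le x_t\le k$, $0\le t<j$, with sum $\nu+1$ and $x_0,x_{j-1}\ge1$. The terminated paths of $j$ edges form a space of dimension at least $kj-\nu$. Requiring the first $k-x_t$ coordinates of each $\ve c^{(t)}$ to vanish imposes $kj-\nu-1$ conditions. So some nonzero terminated path has $\rk(\ve c^{(t)})\le n-k+x_t$ for all $t$. Any $i<j$ consecutive edges of it have weight at most $(n-k)i+\nu<\drow{i}$. Hence the path leaves the zero state at depth $0$ and first returns at depth $j$.
\end{IEEEproof}

The bound $\sigma\le n-k$ is known for (P)UM codes \cite{WSBZ}. It turns out to be strict unless $\nu=1$.

\begin{theorem}[Strict Bound on the Slope]\label{thm:converse}
Every $(n,k,\nu)$ code over $\F_{q^m}$ satisfies $\sigma\le n-k$. If $\nu\ge2$, then
\[
\sigma\le n-k-\frac{q^m-1}{q^{m\nu}-1}.
\]
\end{theorem}
\begin{IEEEproof}
There is a matrix $\ve V\in\Fq^{n\times k}$ such that $\ve G^{(0)}\ve V$ and $\ve G_{\rm top}\ve V$ are both invertible. Indeed, choose its columns one at a time. Each of the two independence requirements excludes a proper subspace of $\Fq^n$, and two proper subspaces do not cover $\Fq^n$.

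As $\ve G^{(0)}\ve V$ is invertible, exactly one edge out of each state $\ve s$ has a code block $\ve c(\ve s)$ with $\ve c(\ve s)\ve V=\ve0$. This block has rank at most $n-k$. Both $\ve c(\ve s)$ and the next state $\Phi(\ve s)$ are linear in $\ve s$.

The map $\Phi$ is invertible. To see this, let $\Phi(\ve s)=\ve0$. Then among the inputs $u_i^{(t)},\dots,u_i^{(t-\nu_i)}$ of row $i$, only $x_i=u_i^{(t-\nu_i)}$ can be nonzero. Thus $\ve c(\ve s)=\ve x\ve G_{\rm top}$, and $\ve c(\ve s)\ve V=\ve0$ forces $\ve x=\ve0$ and $\ve s=\ve0$.

So for $\ve s\ne\ve0$, the path through $\ve s,\Phi(\ve s),\Phi^2(\ve s),\dots$ never meets the zero state. Follow it for $N$ edges, and join both ends to the zero state by shortest paths, which have at most $\nu$ edges each. Letting $N\to\infty$ gives $\sigma\le n-k$.

Now let $\nu\ge2$. Take a column $\ve v\in\Fq^n$ outside the column space of $\ve V$, and choose $\ve s\ne\ve0$ in the kernel of the linear form $\ve s\mapsto\ve c(\ve s)\ve v$. Then $\rk(\ve c(\ve s))\le n-k-1$. The map $\Phi$ permutes the $\Pi=(q^{m\nu}-1)/(q^m-1)$ lines of $\F^\nu$. Hence the path returns to a multiple of $\ve s$ periodically, with period at most $\Pi$, and $\sigma\le n-k-1/\Pi$.
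\end{IEEEproof}

\section{Construction of the Codes}\label{sec:constr}

\subsection{Code Construction}
\begin{definition}[Weighted Gabidulin Convolutional Code]\label{def:code}
The edge at depth $t$ is a vector $\ve f^{(t)}=(\ve u^{(t)}\ \ve s^{(t)})\in\F^{k+\nu}$, made up of the input and the state. It carries the block $\ve c^{(t)}=\ve f^{(t)}\ve M$. The next state is determined by
\begin{equation}\label{eq:link}
f^{(t+1)}_{k+i}=\alpha^if^{(t)}_i,\qquad0\le i<\nu.
\end{equation}
We denote this code by $\mathcal C_\alpha$.
\end{definition}

Equivalently, row $i$ of $\ve G(D)$, for $0\le i<k$, is
\[
\sum_{l\ge0:\ i+lk<k+\nu}\alpha^{li+k\binom l2}\,\ve g^{[i+lk]}D^l .
\]
The row degrees sum to $\nu$, and the state coordinates are the stored inputs up to nonzero factors. For $\nu\le k$ and $k+\nu\le n$, this is the (P)UM code of \cite{WSS} with row $i$ of $\ve G^{(1)}$ multiplied by $\alpha^i$. For $\nu=1$ the two codes coincide.

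By \eqref{eq:link}, a nonzero input $u_i^{(t)}$ appears in $\ve s^{(t+l)}$ for every $l\ge1$ with $i+(l-1)k<\nu$, and in particular for $1\le l\le j_0$. Consequently,
\begin{equation}\label{eq:short}
\text{two states are joined by at most one path of $j$ edges if $j\le j_0$.}
\end{equation}

\subsection{Distance Properties}
We also consider paths over $\K(z)$ and $\K[[z]]$, defined by \eqref{eq:link} with $z$ in place of $\alpha$. Let $\Delta_j=(j-1)\binom\nu2$.

\begin{lemma}[Specialization]\label{lem:spec}
Let $h>\Delta_j$. Let $\ve A(z)$ be the coefficient matrix of a linear system in $\ve f^{(0)},\dots,\ve f^{(j-1)}$ that consists of the equations \eqref{eq:link}, with $z$ in place of $\alpha$, and further equations with coefficients in $\K$. Then all minors of $\ve A(z)$ have degree at most $\Delta_j$, and $\ve A(z)$ and $\ve A(\alpha)$ have the same rank. The ranks also agree after appending a column of polynomials of degree less than $h-\Delta_j$.
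\end{lemma}
\begin{IEEEproof}
The degrees of the rows sum to $(j-1)\sum_{i<\nu}i=\Delta_j$. So in both cases every minor has degree less than $h$, and it vanishes at $\alpha$ only if it is the zero polynomial.
\end{IEEEproof}

\begin{lemma}[Weight of Short Paths]\label{lem:weight}
Let $h>\Delta_j$. Consider a path of $j$ nontrivial edges in $\mathcal C_\alpha$, and suppose that $e\in\{0,1,2\}$ of its two end states are zero. Then its weight is at least $(n-k)j-\nu+1+e\nu$.
\end{lemma}
\begin{IEEEproof}
Let $d_t=n-\rk(\ve c^{(t)})$, and choose $\ve V_t\in\Fq^{n\times d_t}$ of rank $d_t$ with $\ve c^{(t)}\ve V_t=\ve0$. Consider the system formed by \eqref{eq:link}, the equations $\ve f^{(t)}\ve M\ve V_t=\ve0$, and the vanishing of the $e$ end states. Over $\F$, adding the equations $\ve f^{(t)}=\ve0$ for any one $t$ makes the solution space smaller. By Lemma~\ref{lem:spec}, the same holds over $\K(z)$. A vector space over an infinite field is not a finite union of proper subspaces. So there is a solution over $\K(z)$ with $\ve f^{(t)}\ne\ve0$ for all $t$, and we work with this solution from now on.

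Let $v_t=v(\ve f^{(t)})$. Let $i_t^-$ and $i_t^+$ be the first and last nonzero positions of $\ve f^{(t)}[v_t]$. Since $\ve f^{(t)}[v_t]\ve M\ve V_t=\ve0$, \eqref{eq:mrd} gives $d_t\le i_t^+-i_t^-$.

Next, $i_{t+1}^+\le i_t^-+k$. Otherwise $i_{t+1}^+=k+i$ with $i_t^-<i<\nu$, and \eqref{eq:link} gives the contradiction
\[
v_{t+1}=i+v\big(f_i^{(t)}\big)>i_t^-+v_t=v\big(f^{(t+1)}_{k+i_t^-}\big)\ge v_{t+1}.
\]
Summing, we obtain $\sum_td_t\le i_0^+-i_{j-1}^-+(j-1)k$. In general $i_0^+\le k+\nu-1$ and $i_{j-1}^-\ge0$. A zero initial state gives $i_0^+\le k-1$, and a zero final state gives $i_{j-1}^-\ge\nu$. Hence $\sum_td_t\le jk+\nu-1-e\nu$.
\end{IEEEproof}

From now on, $L$ is an integer with
\begin{equation}\label{eq:L}
L\ge j_0+\frac{\nu}{n-k}.
\end{equation}
The \emph{designed} active row rank distances are $\delta_j=\infty$ for $j\le j_0$ and
\begin{equation}\label{eq:designed}
\delta_j=(n-k)j+\nu+1-(\nu-1)\big(\lceil j/L\rceil-1\big),\qquad j>j_0.
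\end{equation}

\begin{theorem}[Active Distances]\label{thm:dist}
Let \eqref{eq:L} hold, and let $m=nh$ with $h>(L-1)\binom\nu2$. Then $\ve G(D)$ is minimal basic, and for all $j\ge1$ the $(n,k,\nu)$ code $\mathcal C_\alpha$ satisfies
\[
\drow{j}\ge\delta_j,\qquad\dcol{j},\,\drev{j}\ge(n-k)j+1-(\nu-1)\big(\lceil j/L\rceil-1\big).
\]
For $j_0<j\le L$, we have $\drow{j}=(n-k)j+\nu+1$.
\end{theorem}
\begin{IEEEproof}
Both $\ve G^{(0)}$ and $\ve G_{\rm top}$ consist, up to order and nonzero factors, of $k$ consecutive rows of $\ve M$. So they have rank $k$. By Lemma~\ref{lem:weight} and \eqref{eq:L}, any $L$ consecutive nontrivial edges have weight at least $(n-k)L-\nu+1>0$. There is therefore no cycle of weight zero through nonzero states, that is, the encoder is non-catastrophic. These properties imply that $\ve G(D)$ is minimal basic \cite{JZ}.

Cut a path of $j$ nontrivial edges into $\lceil j/L\rceil$ pieces of at most $L$ edges, and apply Lemma~\ref{lem:weight} to each piece. If $e$ end states of the whole path are zero, its weight is at least $(n-k)j-(\nu-1)\lceil j/L\rceil+e\nu$. The cases $e=2$ and $e=1$, together with \eqref{eq:short}, give the lower bounds. The equality follows from Lemma~\ref{lem:upper}.
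\end{IEEEproof}

\begin{corollary}[Free Rank Distance, Column Distances and Slope]\label{cor:free}
Under the assumptions of Theorem~\ref{thm:dist},
\[
d_f=\min_j\delta_j=(n-k)(j_0+1)+\nu+1,\qquad\sigma\ge n-k-\frac{\nu-1}{L}.
\]
The column sum rank distance over $j$ blocks equals $(n-k)j+1$ for all $j\le\min\{L,\ j_0+\nu/(n-k)+1\}$.
\end{corollary}
\begin{IEEEproof}
For $j\le L$, the minimum of $\delta_j$ is $\delta_{j_0+1}$, the right-hand side of \eqref{eq:singleton}. If $sL<j\le(s+1)L$ with $s\ge1$, then by \eqref{eq:L},
\[
\delta_j\ge n-k+\nu+1+s\big((n-k)L-\nu+1\big)>\delta_{j_0+1}.
\]
This determines $d_f$, and the slope follows from \eqref{eq:designed}. Finally, let $j$ be in the stated range, and consider a path of $j$ edges that starts in the zero state with a nontrivial edge. If it returns to the zero state, its weight is at least $d_f\ge(n-k)j+1$. Otherwise its weight is at least $\dcol{j}\ge(n-k)j+1$.
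\end{IEEEproof}

In particular, take $L=j_0+\lfloor\nu/(n-k)\rfloor+1$. Then the extension degree $m=n\big(1+(L-1)\binom\nu2\big)$ gives optimal column sum rank distances over the longest possible range. Combining Corollary~\ref{cor:free} with Theorem~\ref{thm:converse} also determines the best possible slope.

\begin{corollary}[Best Possible Slope]\label{cor:sup}
Fix $q$, $n$, $k$ and $\nu$. The supremum of the slopes of $(n,k,\nu)$ codes over the fields $\F_{q^m}$, $m\ge1$, is $n-k$. It is attained if and only if $\nu=1$.
\end{corollary}

\begin{example}[Unit Memory Code]
Let $n=8$ and $k=\nu=4$. The guarantees of \cite{WSS} are $d_f\ge10$ and $\sigma\ge1$, while the upper bounds are $13$ and $4$. For every $q$, the code $\mathcal C_\alpha$ has $d_f=13$ and $\sigma\ge2.5$ when $m=56$ (take $L=2$), and $d_f=13$ and $\sigma\ge3.5$ when $m=248$ (take $L=6$).
\end{example}

\section{Error-Erasure Decoding}\label{sec:dec}

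For $\nu=1$, the decoder of \cite{WSS} already reaches \eqref{eq:designed}. In this section we assume \eqref{eq:L} and
\begin{equation}\label{eq:field}
\nu\ge2,\qquad h\ge26n\nu^2L^2,
\end{equation}
and we put $\Lambda=4L+1$.

\subsection{Bounded Row Distance Condition and Decoding Algorithm}
A terminated path of $T$ edges is transmitted. At depth $t$, the receiver obtains $\ve r^{(t)}\in\F^n$ and side information $(\ve a^{(t)},\ve B^{(t)})$. The cost of an edge $\ve f^{(t)}$ is $w^{(t)}=\cost(\ve r^{(t)}-\ve f^{(t)}\ve M)$. As in \cite{WSS}, the transmitted path satisfies the \emph{bounded row distance} (BRD) condition if
\begin{equation}\label{eq:brd}
\sum_{t=i}^{i+j-1}w^{(t)}<\delta_j\qquad\text{for all }0\le i<i+j\le T.
\end{equation}
By Corollary~\ref{cor:free}, this covers every pattern of total cost less than $d_f$.

A \emph{window} consists of $j\le\Lambda$ consecutive blocks, which we renumber $0,\dots,j-1$. Each of its ends is either \emph{open} or \emph{closed}, and at a closed end the state is prescribed. By \eqref{eq:link}, this amounts to prescribing the last $\nu$ coordinates of $\ve f^{(0)}$, or the first $\nu$ coordinates of $\ve f^{(j-1)}$.

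\begin{definition}[Balanced Path]\label{def:balanced}
A \emph{profile} is a sequence of integers $\lambda_0,\dots,\lambda_j\in[0,\nu]$ such that $\lambda_0=\nu$ if the left end is open and $\lambda_j=0$ if the right end is open. A path in the window is \emph{balanced} if it has the prescribed end states and, for some profile,
\begin{equation}\label{eq:profile}
w^{(t)}\le n-k+\lambda_{t+1}-\lambda_t,\qquad0\le t<j.
\end{equation}
\end{definition}

A profile describes how the $\nu$ equations \eqref{eq:link} between two blocks are shared: $\lambda_t$ of them help block $t-1$, and the others help block $t$. The receiver does not know the profile, and there are exponentially many. Nevertheless, Algorithm~2 below finds a balanced path in polynomial time whenever one exists. The main algorithm uses it to build a reduced trellis.

\medskip
\noindent\textbf{Algorithm 1 (BRD decoder).} Start with the zero states at depths $0$ and $T$. Each path that is found is added to the reduced trellis, together with its states.
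\begin{itemize}
\item[] \textbf{Step 1:} Run Algorithm~2 on every window, with the left end open. The right end is open too, unless it lies at depth $T$, where it is closed with the zero state. Call the states present after this step \emph{anchors}.
\item[] \textbf{Step 2:} Run Algorithm~2 on every window, with the left end closed by each anchor at that depth in turn. Do this with the right end open, and with the right end closed by each anchor at its depth.
\item[] \textbf{Step 3:} For any two states present after Step~2 whose depths differ by at most $j_0$, find by linear algebra the path joining them, if it exists.
\item[] \textbf{Step 4:} With the Viterbi algorithm, find a terminated path of $T$ edges and least total cost in the reduced trellis.
\end{itemize}

\subsection{Decoding a Window}\label{subsec:window}
We first describe a procedure over power series, called \emph{refinement}. Here the entries of $\ve r^{(t)}$ and $\ve a^{(t)}$ and the prescribed coordinates lie in $\K[[z]]$. For $\ve x\in\K^{k+\nu}$, let $\cost_{t,\tau}(\ve x)$ be the cost of $\ve r^{(t)}[\tau]-\ve x\ve M$ with side information $(\ve a^{(t)}[\tau],\ve B^{(t)})$. A \emph{series solution} is a path over $\K[[z]]$ with the prescribed coordinates such that, for some profile,
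\begin{equation}\label{eq:series}
\cost_{t,\tau}\big(\ve f^{(t)}[\tau]\big)\le n-k+\lambda_{t+1}-\lambda_t\qquad\text{for all $t$ and all $\tau\ge0$.}
\end{equation}

Put $\varepsilon=1/(2j)$ and $d_\sigma=n-k-\nu+1$; the latter need not be positive. Each block $t$ keeps an estimate $\ve y^{(t)}\in\K[z]^{k+\nu}$ and a \emph{confidence} $P_t\in\varepsilon\mathbb Z$, both initially zero. The confidence expresses the belief that the coefficients of $\ve y^{(t)}$ below $P_t$ are correct.

Fix a block $t$, an integer $\tau\ge0$ and a candidate $\ve x\in\K^{k+\nu}$ for $\ve f^{(t)}[\tau]$. Each side $\omega\in\{+,-\}$ of the block supplies a number $P_\omega$ and $\nu_\omega$ tests, indexed by $0\le i<\nu_\omega$.
\begin{itemize}
\item If $t<j-1$, then $\nu_+=\nu$, $P_+=P_{t+1}$, and test $i$ is $x_i=y^{(t+1)}_{k+i}[\tau+i]$.
\item If $t>0$, then $\nu_-=\nu$, $P_-=P_{t-1}+\nu-1$, and test $i$ is $x_{k+\nu-1-i}=y^{(t-1)}_{\nu-1-i}[\tau+i-\nu+1]$.
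\item At a closed end, $\nu_\omega=\nu$ and $P_\omega=\infty$. The tests compare the same coordinates of $\ve x$ with the coefficients of $z^\tau$ in their prescribed values.
\item At an open end, $\nu_\omega=0$ and $P_\omega=\infty$.
\end{itemize}
Let $b_\omega(\ve x)$ be the index of the first failed test, or $\nu_\omega$ if no test fails. For a trial confidence $\vartheta>\tau$, put $p_\omega=\min\{P_\omega-\vartheta,\nu_\omega\}$, and define the \emph{credit}
\begin{equation}\label{eq:credit}
\kappa_\omega(\ve x)=\begin{cases}p_\omega,&b_\omega(\ve x)=\nu_\omega,\\
\min\big\{p_\omega,\ 2(\tau+b_\omega(\ve x)-\vartheta)-p_\omega\big\},&b_\omega(\ve x)<\nu_\omega.\end{cases}
\end{equation}
Thus agreeing with a confident neighbor earns credit, and contradicting one loses credit. We say that $\ve x$ is \emph{accepted at $(\tau,\vartheta)$} if
\begin{align}
\cost_{t,\tau}(\ve x)&\le d_\sigma+\kappa_+(\ve x)+\kappa_-(\ve x),\label{eq:acc1}\\
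\cost_{t,\tau}(\ve x)&<d_\sigma+b_+(\ve x)+b_-(\ve x).\label{eq:acc2}
\end{align}

All accepted vectors can be found efficiently by trying each pair $(b_+,b_-)$. The passed tests fix the first $b_+$ and the last $b_-$ coordinates of $\ve x$. If $k'=k+\nu-b_+-b_-\le0$, at most one vector remains. Otherwise $k'$ consecutive coordinates are free, and \eqref{eq:acc2} reads $\cost_{t,\tau}(\ve x)<n-k'+1$. This is impossible for $k'>n$. For $k'\le n$, a BMD decoder over $\K$ finds the only candidate.

\emph{Round $R$} of the refinement, for $R=1,2,\dots$, updates all blocks simultaneously from the values of the previous round. Block $t$ finds the largest $\vartheta\in\varepsilon\mathbb Z\cap[0,R\varepsilon]$ such that, for every integer $0\le\tau<\vartheta$, some vector $\ve x_\tau$ is accepted at $(\tau,\vartheta)$. The value $\vartheta=0$ always qualifies. The block then sets $P_t=\vartheta$ and $\ve y^{(t)}=\sum_{\tau<\vartheta}\ve x_\tau z^\tau$.

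It remains to pass from $\F$ to power series and back. The \emph{data} of a window over $\F$ are the entries of all $\ve r^{(t)}$ and $\ve a^{(t)}$ and the prescribed coordinates.

\medskip
\noindent\textbf{Algorithm 2 (window decoder).} Put $\Delta=\Delta_j$ and $Z=h+2\Delta$. If a step cannot be carried out, report failure.
\begin{itemize}
\item[] \textbf{Step 1:} Find $\xi\in\F\setminus\{0\}$ such that $\xi$ times each datum is a polynomial in $\alpha$ of degree less than $h-\Delta$. Replace $\alpha$ by $z$ in these polynomials, and call the results the \emph{lifted data}.
\item[] \textbf{Step 2:} Run $2j(Z+j\nu)$ rounds of refinement on $z^\Delta$ times the lifted data.
\item[] \textbf{Step 3:} For each coordinate $y$ of each $\ve y^{(t)}$, find polynomials $N$ and $Q\ne0$ with $\deg N<h+\Delta$, $\deg Q\le\Delta$ and $Qy\equiv N\pmod{z^Z}$. Replace $y$ by $N(\alpha)/(\xi\alpha^\Delta Q(\alpha))$. Return the result if it is a path with the prescribed end states.
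\end{itemize}
Steps~1 and~3 are linear algebra over $\K$.

\subsection{Proof of Correctness}
Lemma~\ref{lem:refine} shows that the refinement converges, although it does not know the profile and may accept wrong coefficients on the way. Lemma~\ref{lem:window} transfers this to $\F$. Lemma~\ref{lem:cover} shows that the windows recover the whole transmitted path.

\begin{lemma}[Convergence of the Refinement]\label{lem:refine}
Let $(\ve f^{(t)})$ be a series solution and let $Z\ge0$ be an integer. After $2j(Z+j\nu)$ rounds, $\ve y^{(t)}\equiv\ve f^{(t)}\pmod{z^Z}$ for all $t$. In particular, there is at most one series solution.
\end{lemma}
\begin{IEEEproof}
Let $\zeta_t=v(\ve y^{(t)}-\ve f^{(t)})$, and define the \emph{quality} of block $t$ by
\[
\theta_t=\min\{P_t,\ 2\zeta_t-P_t\}\le\zeta_t.
\]
Let $\lambda$ be a profile satisfying \eqref{eq:series}, and put $\eta_t=1-t/j$. Define $\Theta_0,\dots,\Theta_{j-1}$ by
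\[
\Theta_{t+1}-\Theta_t=\lambda_{t+1}-\eta_{t+1},\qquad\max_t\Theta_t=0.
\]
Then $\Theta_t\in\varepsilon\mathbb Z$ and $\Theta_t\ge-j\nu$. It suffices to prove that after $R$ rounds
\begin{equation}\label{eq:invariant}
\theta_t\ge\Theta_t+R\varepsilon\qquad\text{for all }t.
\end{equation}
For $R=0$ this holds because $\theta_t=0$. Assume it for $R$, fix $t$, and put $\Theta=\Theta_t+R\varepsilon$.

We first collect what is known about the two sides. Put
\[
\beta_+=\lambda_{t+1},\qquad\beta_-=\nu-\lambda_t,\qquad\eta_+=\eta_{t+1},\qquad\eta_-=1-\eta_t.
\]
Then $0\le\beta_\omega\le\nu_\omega$, $\eta_\omega\ge0$ and $\eta_++\eta_-=1-2\varepsilon$. Let $\zeta_+=\zeta_{t+1}$, $\theta_+=\theta_{t+1}$, $\zeta_-=\zeta_{t-1}+\nu-1$ and $\theta_-=\theta_{t-1}+\nu-1$. At an end of the window, let $\zeta_\omega=\theta_\omega=\infty$ instead. Away from the ends, $\theta_\omega=\min\{P_\omega,2\zeta_\omega-P_\omega\}$. The induction hypothesis gives, on both sides,
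\begin{equation}\label{eq:side}
\theta_\omega\ge\Theta+\beta_\omega-\eta_\omega.
\end{equation}
For a given $\tau$, write $\ve x^*=\ve f^{(t)}[\tau]$. By \eqref{eq:link}, $\ve x^*$ passes test $i$ whenever $\tau+i<\zeta_\omega$. Together with \eqref{eq:series}, this gives
\begin{gather}
b_\omega(\ve x^*)<\nu_\omega\ \Longrightarrow\ \tau+b_\omega(\ve x^*)\ge\zeta_\omega,\label{eq:pass}\\
\cost_{t,\tau}(\ve x^*)\le d_\sigma-1+\beta_++\beta_-.\label{eq:truecost}
\end{gather}

\emph{Claim 1: If $\vartheta=\Theta+\varepsilon$ and $0\le\tau<\vartheta$, then $\ve x^*$ is accepted at $(\tau,\vartheta)$.}

We have $p_\omega\ge\min\{\theta_\omega-\vartheta,\nu_\omega\}$. If $b_\omega(\ve x^*)<\nu_\omega$, then \eqref{eq:pass} also gives
\[
2(\tau+b_\omega(\ve x^*)-\vartheta)-p_\omega\ge2\zeta_\omega-P_\omega-\vartheta\ge\theta_\omega-\vartheta.
\]
By \eqref{eq:side}, therefore, $\kappa_\omega(\ve x^*)\ge\beta_\omega-\eta_\omega-\varepsilon$. The two credits sum to at least $\beta_++\beta_--1$, so \eqref{eq:acc1} follows from \eqref{eq:truecost}.

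If $\ve x^*$ passes all tests on both sides, then \eqref{eq:acc2} follows from \eqref{eq:truecost} and $\beta_\omega\le\nu_\omega$. Otherwise it follows from \eqref{eq:acc1}. Indeed, $\kappa_\omega\le b_\omega$ always holds, and on a side with a failed test, $\kappa_\omega\le\tau+b_\omega-\vartheta<b_\omega$.

\emph{Claim 2: If $\ve x\ne\ve x^*$ is accepted at $(\tau,\vartheta)$ for some $\vartheta>\tau$, then $2\tau-\vartheta\ge\Theta+\varepsilon$.}

Let $\bar b_\omega=\min\{b_\omega(\ve x),b_\omega(\ve x^*)\}$. The vectors $\ve x$ and $\ve x^*$ agree in their first $\bar b_+$ and last $\bar b_-$ coordinates. By \eqref{eq:mrd} and \eqref{eq:triangle}, their costs sum to at least $2(d_\sigma+\bar b_++\bar b_-)$. Using \eqref{eq:acc1} for $\ve x$ and \eqref{eq:truecost} for $\ve x^*$, we get
\begin{equation}\label{eq:sum}
1\le S_++S_-,\qquad\text{where }S_\omega=\kappa_\omega(\ve x)+\beta_\omega-2\bar b_\omega.
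\end{equation}
Put $E=2\tau-\vartheta-\Theta$. We show that $S_\omega\le\eta_\omega+\max\{0,E\}$, in three cases.
\begin{itemize}
\item If $\bar b_\omega=\nu_\omega$, then $S_\omega\le0$, because $\kappa_\omega(\ve x)\le\nu_\omega$ and $\beta_\omega\le\nu_\omega$.
\item If $\bar b_\omega=b_\omega(\ve x)<\nu_\omega$, then \eqref{eq:credit} gives $S_\omega\le2(\tau-\vartheta)+\beta_\omega-p_\omega$. This is negative if $p_\omega=\nu_\omega$. Otherwise $p_\omega=P_\omega-\vartheta\ge\theta_\omega-\vartheta$, and $S_\omega\le E+\eta_\omega$ by \eqref{eq:side}.
\item If $\bar b_\omega=b_\omega(\ve x^*)<\nu_\omega$, then $\kappa_\omega(\ve x)\le P_\omega-\vartheta$, \eqref{eq:pass} and \eqref{eq:side} give
\[
S_\omega\le2\tau-\vartheta+\beta_\omega-(2\zeta_\omega-P_\omega)\le2\tau-\vartheta+\beta_\omega-\theta_\omega\le E+\eta_\omega.
\]
\end{itemize}
Now \eqref{eq:sum} yields $1\le1-2\varepsilon+2\max\{0,E\}$, that is, $E\ge\varepsilon$. This proves Claim~2.

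Consider round $R+1$. The number $\Theta+\varepsilon$ lies in $\varepsilon\mathbb Z$ and is at most $(R+1)\varepsilon$. By Claim~1, the new confidence satisfies $P_t\ge\Theta+\varepsilon$; this is trivial if $\Theta+\varepsilon<0$. If the new $\zeta_t$ is at least $P_t$, then $\theta_t=P_t$. Otherwise a wrong vector was accepted at $(\zeta_t,P_t)$, and Claim~2 gives $2\zeta_t-P_t\ge\Theta+\varepsilon$. In both cases \eqref{eq:invariant} holds for $R+1$.
\end{IEEEproof}

\begin{lemma}[Correctness of the Window Decoder]\label{lem:window}
If a window has a balanced path, then Algorithm~2 returns that path.
\end{lemma}
\begin{IEEEproof}
Let $\ve f=(\ve f^{(t)})$ be balanced. By \eqref{eq:profile}, the window has at most $(n-k)j+\nu$ row erasures, so there are at most $2nj+3\nu$ data. Each datum imposes $\Delta$ homogeneous $\K$-linear conditions on $\xi$. Since $j\le4L+1$ and $\nu<nL$,
\[
\Delta(2nj+3\nu)\le2L\nu(\nu-1)\cdot13nL<h.
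\]
So $\xi$ exists. We mark the lifted data by a tilde.

For each $t$, take a decomposition attaining the minimum in \eqref{eq:cost},
\[
\ve r^{(t)}-\ve f^{(t)}\ve M=\ve a^{(t)}\ve B'_t+\ve a'_t\ve B^{(t)}+\ve a''_t\ve B''_t,
\]
where $\ve B''_t$ is a matrix over $\Fq$ whose number of rows is that minimum. Let the columns of $\ve V_t$ be a basis of the common right kernel of $\ve B^{(t)}$ and $\ve B''_t$ in $\Fq^n$. Consider the linear system over $\K(z)$, in unknowns $\tilde{\ve f}^{(t)}$, that consists of \eqref{eq:link}, the lifted prescriptions at the closed ends, and
\begin{equation}\label{eq:system}
\tilde{\ve f}^{(t)}\ve M\ve V_t=\big(\tilde{\ve r}^{(t)}-\tilde{\ve a}^{(t)}\ve B'_t\big)\ve V_t,\qquad0\le t<j.
\end{equation}
Its right-hand sides have degree less than $h-\Delta$. At $z=\alpha$ it is solved by $\xi\ve f$. By Lemma~\ref{lem:spec}, it is therefore solvable over $\K(z)$.

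Let $\tilde{\ve f}$ be any solution, and let $l\ge0$ be such that $z^l\tilde{\ve f}$ has entries in $\K[[z]]$. By \eqref{eq:system}, each coefficient of $\tilde{\ve r}^{(t)}-\tilde{\ve f}^{(t)}\ve M-\tilde{\ve a}^{(t)}\ve B'_t$ is a $\K$-linear combination of the rows of $\ve B^{(t)}$ and $\ve B''_t$. So every coefficient of $\tilde{\ve f}^{(t)}$ has cost at most $w^{(t)}$. Hence $z^l\tilde{\ve f}$ is a series solution for $z^l$ times the lifted data. Any two solutions admit a common $l$, so Lemma~\ref{lem:refine} shows that $\tilde{\ve f}$ is unique. By Lemma~\ref{lem:spec}, the solution at $z=\alpha$ is unique as well.

By Cramer's rule, each coordinate of $\tilde{\ve f}$ equals $N_0/Q_0$ with $\deg N_0<h$ and $\deg Q_0\le\Delta$. In particular $Q_0(\alpha)\ne0$, so $\tilde{\ve f}(\alpha)=\xi\ve f$. Also $v(Q_0)\le\Delta$, so we may take $l=\Delta$. By Lemma~\ref{lem:refine}, Step~2 finds $z^\Delta\tilde{\ve f}$ modulo $z^Z$.

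Thus $(z^\Delta N_0,Q_0)$ is an admissible pair in Step~3. For any admissible pair $(N,Q)$, the polynomial $NQ_0-z^\Delta N_0Q$ is divisible by $z^Z$ and has degree less than $Z$, so it is zero. Since $Q(\alpha)\ne0$, Step~3 returns $\ve f$.
\end{IEEEproof}

\begin{lemma}[The Reduced Trellis Contains the Transmitted Path]\label{lem:cover}
If \eqref{eq:brd} holds, then the transmitted path lies in the reduced trellis after Step~3 of Algorithm~1.
\end{lemma}
\begin{IEEEproof}
Let $X_t=\sum_{i<t}(w^{(i)}-(n-k))$ along the transmitted path, for $0\le t\le T$. From \eqref{eq:brd}, \eqref{eq:designed} and $\nu\ge2$ we get
\begin{align}
X_{t'}-X_t&\le\nu&&\text{if }t'-t>j_0,\label{eq:X1}\\
X_{t'}-X_t&\le\nu-4(\nu-1)\le-\nu&&\text{if }t'-t\ge\Lambda.\label{eq:X2}
\end{align}
Condition \eqref{eq:profile} reads $X_{t+1}-X_t\le\lambda_{t+1}-\lambda_t$. Call a depth \emph{good} if the transmitted state there is an anchor. Depths $0$ and $T$ are good. Call $t_2$ a \emph{peak} if $X_t\le X_{t_2}$ for all $t\ge t_2$.

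Let $t_2<T$ be a peak. Let $t_3$ be the first depth after $t_2$ with $X_{t_3}\le X_{t_2}-\nu$, or $t_3=T$ if there is none. By \eqref{eq:X2}, $t_3-t_2\le\Lambda$. The numbers $\lambda_t=\max\{0,\nu+X_t-X_{t_2}\}$, for $t_2\le t\le t_3$, lie in $[0,\nu]$ and satisfy \eqref{eq:profile}. They start at $\nu$, and they end at $0$ unless $t_3=T$. By Lemma~\ref{lem:window}, Step~1 finds the transmitted path between $t_2$ and $t_3$. In particular, $t_3$ is good, and so is every peak.

Now let $t_0<T$ be good. It suffices to show that the reduced trellis contains the transmitted path from $t_0$ to some later good depth. Let $t_2$ maximize $X_t$ over $t_0\le t\le T$. Then $t_2$ is a peak, and $t_2-t_0<\Lambda$ by \eqref{eq:X2}. If $t_2=t_0$, the previous paragraph applies. Otherwise put
\[
\lambda_t=X_t-\min_{t_0\le i\le t}X_i,\qquad t_0\le t\le t_2.
\]
These numbers are nonnegative and satisfy \eqref{eq:profile}. If none exceeds $\nu$, then Step~2 finds the transmitted path between $t_0$ and $t_2$, with both ends closed.

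Otherwise, let $t$ be the first depth with $\lambda_t>\nu$, and let $t_1\in[t_0,t)$ attain the minimum in $\lambda_t$. Then $\lambda_{t_1}=0$. If $t_1>t_0$, Step~2 finds the transmitted path between $t_0$ and $t_1$, with the right end open. Moreover, $X_{t_2}-X_{t_1}\ge X_t-X_{t_1}>\nu$, so $t_2-t_1\le j_0$ by \eqref{eq:X1}. By \eqref{eq:short}, Step~3 adds the transmitted path between $t_1$ and $t_2$.
\end{IEEEproof}

\begin{theorem}[BRD Decoding in Polynomial Time]\label{thm:dec}
Let $\nu\ge2$, let $L$ satisfy \eqref{eq:L}, and let $m\ge26n^2\nu^2L^2$ be a multiple of $n$. If the BRD condition \eqref{eq:brd} holds for the designed distances \eqref{eq:designed}, then Algorithm~1 returns the transmitted path of $\mathcal C_\alpha$. It uses $T\cdot m^{O(1)}$ operations in $\Fq$, where the exponent is an absolute constant.
\end{theorem}
\begin{IEEEproof}
By Lemma~\ref{lem:cover}, it suffices to show that every other terminated path has larger total cost. Let such a path have edge costs $\hat w^{(t)}$. Its difference from the transmitted path consists of trivial edges and at least one segment that leaves the zero state and first returns to it after some number $j$ of edges. On each such segment, Theorem~\ref{thm:dist} and \eqref{eq:triangle} give $\sum(w^{(t)}+\hat w^{(t)})\ge2\delta_j$, while $\sum w^{(t)}<\delta_j$ by \eqref{eq:brd}. So $\sum\hat w^{(t)}>\sum w^{(t)}$ on each segment. Elsewhere the two paths coincide.

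For the complexity, note that $n,\nu,\Lambda\le m$. Algorithm~2 performs polynomially many rounds, and each round makes polynomially many calls to BMD decoders. Step~1 of Algorithm~1 creates $O(\Lambda^2)$ anchors per depth. Hence Steps~2 and~3 create polynomially many states and edges per depth.
\end{IEEEproof}

\begin{remark}[Hamming Metric]
Let $q>n$. Replace $\K$ by $\Fq$, and let row $i$ of $\ve M$ consist of the $i$-th powers of $n$ distinct nonzero elements of $\Fq$. Then Definition~\ref{def:code} gives the codes of \cite{ANNR} over $\F_{q^h}$. Properties \eqref{eq:mrd} and \eqref{eq:triangle} hold for the Hamming weight with ordinary erasures, and BMD decoders are available. The proofs of Theorems~\ref{thm:dist} and~\ref{thm:dec} apply under the same conditions on $h$, with each $\ve V_t$ selecting coordinates. This gives polynomial-time BRD decoding of MDP codes for every $(n,k,\nu)$ with $\nu\ge2$.
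\end{remark}

\section{Application to Random Linear Network Coding}\label{sec:net}

We use the lifting of \cite{SKK,WSS}. In shot $t$, the source sends the rows of $[\ve I_n\ \ve C^{(t)\top}]$, where $\ve C^{(t)}\in\Fq^{m\times n}$ is the expansion of $\ve c^{(t)}$ over $\Fq$. Let $d_S^{(t)}=\dim(\mathcal U+\mathcal V)-\dim(\mathcal U\cap\mathcal V)$ be the subspace distance between the row spaces $\mathcal U$ and $\mathcal V$ sent and received in that shot.

Silva, Kschischang and K\"otter \cite{SKK} showed that row reduction of the received packets yields a block $\ve r^{(t)}$ and side information for which the cost of the transmitted block is $d_S^{(t)}$. Theorem~\ref{thm:dec} therefore has the following consequence.

\begin{corollary}[Multi-Shot Transmission]
Under the assumptions of Theorem~\ref{thm:dec} on $\nu$, $L$ and $m$, the lifted code is decoded correctly in polynomial time per shot, provided that $\sum d_S^{(t)}<\delta_j$ over every $j$ consecutive shots, for all $j$.
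\end{corollary}

The sustainable subspace distance per shot is thus $n-k-(\nu-1)/L$, compared with $n-k-(\nu-1)$ in \cite{WSS}. The rate, the number of states over $\F$ as a power of $|\F|$, and the header length are the same as there.

\section{Conclusion}\label{sec:concl}

For every base field, rate and overall constraint length, we have given explicit convolutional codes in rank metric with optimal free distance, optimal active row distances up to any prescribed order, and slope arbitrarily close to $n-k$. Slope $n-k$ itself is possible only for $\nu=1$. With polynomial extension degree, the codes can be decoded up to their designed active row distances in polynomial time.

We have not determined the best slope for a given extension degree. For fixed $q$, $n$, $k$ and $\nu\ge2$, and for large multiples $m$ of $n$, Theorem~\ref{thm:converse} and Corollary~\ref{cor:free} place its gap to $n-k$ between $\frac12q^{-m(\nu-1)}$ and $n\nu(\nu-1)^2/(2m)$. It is also open whether efficient decoding is possible for the smaller fields of Theorem~\ref{thm:dist}.

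\end{document}
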